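\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\rot}{\mathsf{i}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\begin{document}
\title{\bf Consistency and Propagation\\ for the Proca Field with General Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\textbf{PACS}: 04.20.Cv (Fundamental problems and general formalism), 04.20.Ex (Initial value problem)
\begin{abstract}
We study the Proca field coupled to torsion through its covariant curl, with gravity and back-reaction included. Torsion may have all its $24$ components with any non-degenerate quadratic action, and its vector parts may propagate. We prove that for weak fields all these theories are well posed, with three degrees of freedom for each massive vector, and we give necessary and sufficient conditions for causality. Completely antisymmetric torsion is always acausal. A propagating torsion trace, instead, gives a theory that is causal and well posed at all amplitudes, and it is the only torsion coupling in the class to do so. Thus the standard Proca theory does have a consistent generalization.
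\end{abstract}

\section*{Introduction}
The curl of a vector can be built with any connection, and in the presence of torsion the result differs from the ordinary curl. Gauge invariance forbids this modification for the photon. For the Proca field, the only question is whether the resulting interaction is consistent.

Fabbri \cite{f1,f2} examined the case in which torsion is completely antisymmetric and equal to the spin tensor. He found that at most two degrees of freedom survive, and concluded that the standard Proca theory cannot be generalized. The obstruction comes from requiring the whole spin tensor to be completely antisymmetric. It says nothing about unrestricted torsion, about propagating torsion, or about a completely antisymmetric torsion varied as such in an action.

For unrestricted torsion, the Einstein--Cartan--Proca model has long been studied \cite{hehl,seitz}, and its torsion is known to be singular at certain values of the vector \cite{kaz}; we claim no priority for statements about that single model. Field equations on prescribed Riemann--Cartan backgrounds are treated in \cite{obukhov}. Propagating torsion vectors are analysed in \cite{ft}, coupled to spinors, and in \cite{bz}. On the side of vector fields, self-interactions are known to deform the characteristics \cite{vz} and typically to destroy hyperbolicity at finite amplitude \cite{breakdown,su}, while the signs of quartic vertices are restricted by positivity bounds \cite{positivity}.

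In this paper we treat algebraic and propagating torsion together, for arbitrary values of all parameters. We determine exactly which theories are causal for weak fields, and which remain causal and hyperbolic for all fields. To our knowledge neither classification has been given before. The exclusion of completely antisymmetric torsion is recovered in a stronger form, and consistent theories are found outside that case.

\section{Fundamental Definitions}
We use the signature $(-,+,+,+)$, opposite to that of \cite{f1}; $\nabla$ and $R$ are the Levi-Civita derivative and curvature scalar. For two-forms we write
\[
\langle H,G\rangle=\tfrac12H_{\mu\nu}G^{\mu\nu},\qquad
\tilde H_{\mu\nu}=\tfrac12\varepsilon_{\mu\nu\rho\sigma}H^{\rho\sigma},\qquad
(Hv)^{\mu}=H^{\mu\nu}v_{\nu},
\]
and $(v\wedge w)_{\mu\nu}=v_\mu w_\nu-v_\nu w_\mu$. A metric connection $D$ is fixed by its torsion, which decomposes into tensor, trace and axial parts as
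\begin{equation}
Q_{\rho\mu\nu}=t_{\rho\mu\nu}+\tfrac13(g_{\rho\mu}\tau_\nu-g_{\rho\nu}\tau_\mu)+\varepsilon_{\rho\mu\nu\sigma}W^\sigma .
\label{parts}
\end{equation}
With full contractions, and duals taken on the last two indices, we have $Q^2=t^2+\frac23\tau^2-6W^2$ and $Q\cdot\tilde Q=t\cdot\tilde t-4\tau\cdot W$. The covariant curl of the vector $V$ is
\[
Z_{\mu\nu}=D_\mu V_\nu-D_\nu V_\mu=(dV)_{\mu\nu}-V_\rho Q^{\rho}{}_{\mu\nu}.
\]

We allow torsion to have an algebraic and a propagating part,
\begin{equation}
Q_{\rho\mu\nu}=\bar Q_{\rho\mu\nu}+g_{\rho\mu}X_\nu-g_{\rho\nu}X_\mu+\varepsilon_{\rho\mu\nu\sigma}Y^\sigma .
\end{equation}
Here $\bar Q$ ranges over any Lorentz-invariant subspace $\mathcal T$ of torsion tensors, possibly zero or the whole space. The vectors $X=\sum e_IA_I$ and $Y=\sum f_IA_I$ are constant combinations of finitely many vector fields $A_I$, possibly none. The theories to be classified are
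\begin{align}
L={}&\frac{R}{2\kappa}+q(\bar Q)-\frac12\sum_I\left(\langle dA_I,dA_I\rangle+M_I^2A_I^2\right)\nonumber\\
&-\frac12\langle Z,Z+\lambda\tilde Z\rangle-\frac12m^2V^2+\frac{\eta}{4}(V^2)^2 ,
\label{L}
\end{align}
where $\kappa,m,M_I>0$, the constants $\lambda,\eta$ are real, and $q$ is any non-degenerate Lorentz-invariant quadratic form on $\mathcal T$. Parity invariance is not assumed. For $\eta=0$ and completely antisymmetric torsion, variation of $V$ gives $D_\mu(Z+\lambda\tilde Z)^{\mu\nu}=m^2V^\nu$, which is the vector equation of \cite{f1}. The term in $\eta$ lets us see whether a potential can repair a defective coupling.

Solving for $\bar Q$ in terms of $dV$ requires inverting a field-dependent matrix, which is the origin of the singularities recalled in \cite{kaz}. We avoid this by making $H=Z+\lambda\tilde Z$ an independent variable. With $k=(1+\lambda^2)^{-1}$, the kinetic term of $V$ is the stationary value in $H$ of
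\[
-\langle H,Z\rangle+\tfrac k2\langle H,H-\lambda\tilde H\rangle .
\]
Torsion now couples linearly, through $\frac12S\cdot Q$ with $S_{\rho\mu\nu}=V_\rho H_{\mu\nu}$. Define
\[
E=HV,\qquad B=\tilde HV .
\]
The trace and axial vectors of $S$ are $-E$ and $B/3$, so that, calling $t_S$ its tensor part,
\begin{equation}
\tfrac12S\cdot Q=\tfrac12t_S\cdot t-\tfrac13E\cdot\tau-B\cdot W .
\label{coupling}
\end{equation}

Since $q$ is non-degenerate, $\bar Q$ is determined as a linear function of $S$ for all values of the fields. Its elimination leaves an invariant $\Psi$, quadratic in $V$ and quadratic in $H$. The symmetric square of a vector is $(0,0)\oplus(1,1)$, and that of a two-form is $2(0,0)\oplus(1,1)\oplus(2,0)\oplus(0,2)$. Hence there are three such invariants, and
\begin{equation}
\Psi=\tfrac12\left(aE^2+2b\,E\cdot B+cB^2\right)
\end{equation}
with constants $a,b,c$ fixed by $q$. Introducing two-forms $G_I$ for the $A_I$ in the same way, we find that (\ref{L}) is equivalent to
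\begin{align}
L'={}&\frac{R}{2\kappa}-\langle H,dV\rangle-\sum_I\langle G_I,dA_I\rangle+\Phi ,\label{first}\\
\Phi={}&\frac k2\langle H,H-\lambda\tilde H\rangle-\frac12m^2V^2+\frac\eta4(V^2)^2+\Psi\nonumber\\
&-E\cdot X-B\cdot Y+\frac12\sum_I\left(\langle G_I,G_I\rangle-M_I^2A_I^2\right).\label{Phi}
\end{align}

When $\mathcal T$ is the whole space, the general form is
\[
q=\tfrac12\left(\alpha_1t^2+\alpha_2\tau^2+\alpha_3W^2+2\alpha_4\,\tau\cdot W+\alpha_5\,t\cdot\tilde t\,\right),
\]
with $\Delta_1=\alpha_1^2+\alpha_5^2$ and $\Delta_2=\alpha_2\alpha_3-\alpha_4^2$ both non-zero. From $S^2=2(E^2-B^2)$ we get $t_S^2=\frac43(E^2-B^2)$, and by polarization $t_S\cdot\tilde t_S=\frac83E\cdot B$. Completing the square with (\ref{coupling}) gives
\begin{equation}
a=-\frac{\alpha_1}{3\Delta_1}-\frac{\alpha_3}{9\Delta_2},\qquad
b=\frac{\alpha_5}{3\Delta_1}+\frac{\alpha_4}{3\Delta_2},\qquad
c=\frac{\alpha_1}{3\Delta_1}-\frac{\alpha_2}{\Delta_2}.
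\label{abc}
\end{equation}
In the same way, a purely axial $\mathcal T$ gives $(a,b,c)=(0,0,-1/\alpha_3)$, and a pure trace gives $(a,b,c)=(-1/(9\alpha_2),0,0)$.

Our criteria of consistency are those of Velo and Zwanziger \cite{vz}. Each massive vector must have three degrees of freedom. At given values of the fields, the theory is \emph{causal} if no characteristic surface has a time-like normal, and \emph{hyperbolic} if all characteristic speeds are real. A property holds \emph{for weak fields} if there is a $\delta>0$ such that it holds whenever all components of $V,H,A_I,G_I$ in some orthonormal frame are smaller than $\delta$.

\section{Constraints and Degrees of Freedom}
In this section we write the formulae for the pair $(V,H)$; the pairs $(A_I,G_I)$ are treated identically, and sums over pairs are understood. Define the algebraic functions $F$ and $J$ by $\delta\Phi=\langle F,\delta H\rangle-J\cdot\delta V$. The field equations of (\ref{first}) and their differential consequences are
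\begin{equation}
dV=F,\qquad \nabla_\mu H^{\mu\nu}=J^\nu,\qquad dF=0,\qquad \nabla_\mu J^\mu=0 .
\label{eqs}
\end{equation}
They contain no second derivative of the metric, and the energy tensor is algebraic in $g,V,H$. The gravitational and matter characteristics therefore separate, and the former are those of general relativity.

Let the first derivatives of $V$ and $H$ jump by $n_\mu\delta V$ and $n_\mu h$ across a surface of normal $n$. The first two equations in (\ref{eqs}) say that $(\delta V,h)$ belongs to the four-dimensional space
\[
\mathcal P_n=\{(\phi n,h):\ \phi\in\mathbb R,\ hn=0\}.
\]
The last two give $n\wedge\delta F=0$ and $n\cdot\delta J=0$. Now $n\wedge\delta F=0$ holds exactly when $\langle\delta F,h'\rangle=0$ for all $h'$ with $h'n=0$. Hence $n$ is characteristic if and only if the quadratic form
\begin{equation}
P_n=\frac{d^2}{d\theta^2}\,\Phi(V+\theta\phi n,\,H+\theta h)\Big|_{\theta=0}
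\label{Pdef}
\end{equation}
is degenerate on $\mathcal P_n$.

For the Cauchy problem we take coordinates $(x^0,x^i)$ and the ten variables $U=(V_i,\rho,\beta^i,\pi^i)$, where
\[
\rho=\sqrt{-g}\,J^0,\qquad \beta=(F_{23},F_{31},F_{12}),\qquad \pi^i=\sqrt{-g}\,H^{i0}.
\]
The kernel of the differential of $(V,H)\mapsto U$ is the kernel of $P_{dx^0}$. So $U$ can be used as variables wherever $P_{dx^0}$ is non-degenerate. At fixed metric, the function
\[
\mathcal H=\pi^iF_{0i}-\rho V_0-\sqrt{-g}\,\left(\Phi-\langle H,F\rangle\right)
\]
satisfies
\[
\delta\mathcal H=F_{0i}\,\delta\pi^i-V_0\,\delta\rho+\sqrt{-g}\left(J^i\delta V_i+\tfrac12H^{ij}\delta F_{ij}\right).
\]
Write $\mathbf V=(V_i)$, and denote derivatives of $\mathcal H$ by subscripts. Then (\ref{eqs}) splits into the evolution equations
\begin{equation}
\begin{aligned}
\partial_0\mathbf V&=-\operatorname{grad}\mathcal H_\rho+\mathcal H_\pi, &\qquad \partial_0\rho&=-\dive\mathcal H_{\mathbf V},\\
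\partial_0\pi&=-\curl\mathcal H_\beta-\mathcal H_{\mathbf V}, & \partial_0\beta&=\curl\mathcal H_\pi ,
\end{aligned}
\label{evol}
\end{equation}
and the constraints
\begin{equation}
\beta=\curl\mathbf V,\qquad \rho=\dive\pi .
\label{constr}
\end{equation}
By (\ref{evol}), the time derivatives of $\beta-\curl\mathbf V$ and $\rho-\dive\pi$ vanish identically. No further constraint arises, and the free data are the three canonical pairs $(V_i,\pi^i)$.

The system (\ref{evol}) has the form $\partial_0U+\mathsf S^i\partial_i\mathcal H_U=\dots$, with constant symmetric matrices $\mathsf S^i$ and undifferentiated terms on the right. Following Godunov, Friedrichs and Lax \cite{gfl}, we multiply it by the Hessian $\mathcal H_{UU}$. The result is symmetric hyperbolic wherever the Hessian is positive definite. For the Minkowski metric, the quadratic part of $\mathcal H$ at zero field is
\[
\tfrac12\left(|\pi\pm\lambda\beta|^2+|\beta|^2+m^2|\mathbf V|^2+\rho^2/m^2\right),
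\]
the sign depending on orientation. Positivity therefore holds for weak fields, in local coordinates in which the metric is close to the Minkowski one.

In harmonic coordinates the Einstein equations are a symmetric hyperbolic system for $(g,\partial g)$ \cite{fm}. In these variables they are coupled to (\ref{evol}) only through undifferentiated unknowns, so the whole system is symmetric hyperbolic. Such a system has, for data of Sobolev order greater than $5/2$, a unique local solution depending continuously on the data \cite{kato}. Equations (\ref{eqs}) and general covariance imply that the energy tensor is conserved. The harmonic conditions and the Einstein constraints then propagate by the contracted Bianchi identity. We have obtained the following result.

\begin{quote}
\textbf{(I)} \emph{For weak fields every theory (\ref{L}) has a locally well-posed Cauchy problem, gravity included, and each massive vector has exactly three degrees of freedom.}
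\end{quote}

We shall exclude theories by exhibiting bad field values at a point, so we check that any value with $P_{dx^0}$ non-degenerate is attained by a solution. Choose $\mathbf V$ and $\pi$ affine in $x^i$, so that (\ref{constr}) gives the desired $U$ at the origin. Take unit lapse, zero shift, spatial metric $\chi^4\delta_{ij}$, and extrinsic curvature $\chi^{-2}(\partial_i\upsilon_j+\partial_j\upsilon_i-\frac23\delta_{ij}\dive\upsilon)$. The Einstein constraints become an analytic elliptic system, with principal parts $\Delta\chi$ and $\Delta\upsilon+\frac13\operatorname{grad}\dive\upsilon$. The Cauchy--Kovalevskaya theorem solves it near the origin with $\chi(0)=1$. Applied to the evolution equations, the same theorem gives the required local solution.

The difference between (I) and the counting of \cite{f1} is the additional condition $V^\alpha H^{\rho\beta}+V^\rho H^{\alpha\beta}=0$ imposed there, which does not follow from (\ref{L}). That condition in fact leaves no degree of freedom at all. The symmetrized product of two non-zero vectors is non-zero, so $H$ vanishes on the open set where $V\neq0$. The vector equation then gives $m^2V=0$ on that set, and hence $V\equiv0$.

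\section{Propagation and Geometrical Properties}
We now compute (\ref{Pdef}). Let $(\phi_In,h_I)$ be the jumps of the pairs $(A_I,G_I)$, and put
\[
s=n\cdot V,\qquad \psi=\sum f_I\phi_I,\qquad x=hV+\phi Hn,\qquad y=\tilde hV+\phi\tilde Hn .
\]
Along the line in (\ref{Pdef}), $E$ becomes $E+\theta x$ and $B$ becomes $B+\theta y+\theta^2\phi\,\tilde hn$. The condition $hn=0$ gives $\langle h,\tilde h\rangle=0$ and $n\cdot x=0$. Therefore
\begin{align}
P_n={}&k\langle h,h\rangle+\left[2\eta s^2-(m^2-\eta V^2)n^2\right]\phi^2+ax^2+2b\,x\cdot y+cy^2\nonumber\\
&+2\phi\,(bE+cB-Y)\cdot\tilde hn-2\psi\,n\cdot y+\sum_I\left(\langle h_I,h_I\rangle-M_I^2n^2\phi_I^2\right).
\label{P}
\end{align}
This expression is exact, and the trace couplings $e_I$ have dropped out of it.

For weak fields it is enough to know $P_n$ on the light cone. Let $u_0$ be the time axis of the frame in which the fields are small, and let $n=\omega u_0+u_3$, with $u_3$ any unit spatial vector. Every $h$ with $hn=0$ is, for $\omega\neq0$, the dual of $n\wedge\gamma$ for a unique spatial vector $\gamma$. Its magnetic and electric parts have norms $|\omega\gamma|$ and $|u_3\times\gamma|$. In the variables $z=(\phi,\gamma,\phi_I,\gamma_I)$ we can write
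\[
P_n=\omega^2P^{(2)}(z)+\omega P^{(1)}(z)+P^{(0)}(z).
\]
At zero field $P^{(2)}=P_{u_0}$ is positive definite and $P^{(1)}=0$. For weak fields, then, $P^{(2)}\geq c_0|z|^2$ and $|P^{(1)}|\leq c_0|z|^2$ with some $c_0>0$, uniformly in $u_3$. Thus $P_n$ increases strictly for $\omega\geq1$ and is positive definite for large $\omega$. Its lowest eigenvalue vanishes at some $\omega>1$ exactly when it is negative at $\omega=1$. So weak-field causality is equivalent to
\begin{equation}
P_n\geq0\quad\text{for all null } n .
\label{crit}
\end{equation}

Take $n=u_0+u_3$ and $l=\frac12(u_0-u_3)$, so that $n\cdot l=-1$. Complete the frame with $u_1,u_2$, ordered so that the dual of $u_1\wedge u_2$ is $l\wedge n$. Let $\rot$ be the rotation of the transverse plane with $\rot u_1=u_2$ and $\rot u_2=-u_1$. For transverse $w$, the duals of $n\wedge w$ and $l\wedge w$ are $n\wedge\rot w$ and $-l\wedge\rot w$. We can therefore write
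\begin{align*}
h&=n\wedge\epsilon+\sigma\,u_1\wedge u_2, & \tilde h&=n\wedge\rot\epsilon+\sigma\,l\wedge n,\\
Hn&=w+\mu_1n, & \tilde Hn&=-\rot w+\mu_2n .
\end{align*}
Here $\epsilon$ and $w$ are transverse, and $w,\mu_1,\mu_2$ are independent components of $H$. We have $\langle h,h\rangle=\sigma^2$ and $\tilde hn=\sigma n$, and likewise $\langle h_I,h_I\rangle=\sigma_I^2$. Let $V_\perp$ be the transverse part of $V$, and define
\[
p=\phi w-s\epsilon,\qquad r=-\rot(\phi w+s\epsilon).
\]
The remaining ingredients of (\ref{P}) are
\begin{align*}
x&=p-\sigma\,\rot V_\perp+(\epsilon\cdot V+\phi\mu_1)\,n,\\
y&=r+(\rot\epsilon\cdot V-\sigma\,l\cdot V+\phi\mu_2)\,n+\sigma s\,l,\\
n\cdot E&=-w\cdot V-\mu_1s,\qquad n\cdot B=\rot w\cdot V-\mu_2s .
\end{align*}
Substituting, and using $r\cdot\rot V_\perp=-(\phi w+s\epsilon)\cdot V$, we find
\begin{equation}
P_n=N\sigma^2-2\Lambda\sigma+a|p|^2+2b\,p\cdot r+c|r|^2+2\eta s^2\phi^2+\sum_I\sigma_I^2 ,
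\label{null}
\end{equation}
where
\begin{align*}
N&=k+a|V_\perp|^2+2cs\,l\cdot V,\\
\Lambda&=(a+c)\,p\cdot\rot V_\perp+2s\phi\,(b\mu_1+c\mu_2)+\phi\,n\cdot Y-s\psi .
\end{align*}

Suppose that (\ref{crit}) holds for weak fields, and set $\sigma_I=0$. The fields must be small, but the jumps are arbitrary. We draw four consequences.

First, take $\phi=0$, $\epsilon=0$ and $s\neq0$. Then $P_n=N\sigma^2+2s\psi\sigma$, which takes negative values if $\psi$ is free. Hence all $f_I$ vanish, and with them $Y$ and $\psi$.

Second, take $\sigma=0$, $\epsilon=w=0$ and $s\phi\neq0$. This gives $\eta\geq0$.

Third, prescribe any $p$ and $r$, and any small $V_\perp$. Fix $\phi$ so large that $w=(p+\rot r)/(2\phi)$ is small, put $\epsilon=(\rot r-p)/(2s)$, and let $s\to0$. In the limit,
\begin{equation}
\left(k+a|V_\perp|^2\right)\sigma^2-2(a+c)\,\sigma\,p\cdot\rot V_\perp+a|p|^2+2b\,p\cdot r+c|r|^2\geq0 .
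\label{limit}
\end{equation}
For $\sigma=0$ this gives $a\geq0$, $c\geq0$ and $ac\geq b^2$; in particular $c=0$ implies $b=0$. If $c>0$ and $ac=b^2$, the choice $p=\rot V_\perp\neq0$, $r=-bp/c$ cancels the last three terms, and (\ref{limit}) fails for small $\sigma>0$. Hence $c>0$ implies $ac>b^2$.

Fourth, suppose $c>0$ and $\eta=0$. Take $\epsilon=w=0$, $\mu_1=0$ and $s\mu_2\neq0$. Then $P_n=N\sigma^2-4cs\mu_2\phi\sigma$, which takes negative values. Hence $c>0$ implies $\eta>0$.

These conditions are also sufficient. Let all $f_I$ vanish. If $b=c=0$, then
\[
P_n=k\sigma^2+a|p-\sigma\,\rot V_\perp|^2+2\eta s^2\phi^2+\sum_I\sigma_I^2 ,
\]
which is non-negative for $a,\eta\geq0$. If instead $a>0$, $ac>b^2$ and $\eta>0$, the terms of (\ref{null}) without $\sigma$ are at least $c_1(|p|^2+s^2\phi^2)$, with $c_1>0$. For fields smaller than a sufficiently small $\delta$ we also have $N\geq k/2$ and $\Lambda^2\leq c_2\delta^2(|p|^2+s^2\phi^2)$, where $c_1,c_2$ depend only on the couplings. Since $N\sigma^2-2\Lambda\sigma\geq-\Lambda^2/N$, condition (\ref{crit}) holds once $2c_2\delta^2\leq kc_1$. This proves the following classification.

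\begin{quote}
\textbf{(II)} \emph{The theory (\ref{L}) is causal for weak fields if and only if all $f_I$ vanish and one of the following holds:}
\[
\begin{array}{ll}
\text{(i)} & b=c=0,\quad a\geq0,\quad \eta\geq0;\\[2pt]
\text{(ii)} & a>0,\quad ac>b^2,\quad \eta>0 .
\end{array}
\]
\emph{The parameters $\lambda$ and $e_I$ are unrestricted. Every other theory has solutions with arbitrarily weak fields and superluminal characteristics.}
\end{quote}

Let us apply this to particular geometries. A completely antisymmetric torsion either propagates, so that some $f_I\neq0$, or is algebraic, so that $a=0$ and $c\neq0$. It is therefore acausal for every $\lambda$, every $\eta$, and either sign of $\alpha_3$.

For unrestricted algebraic torsion, the curvature scalar of $D$ equals $R+\frac12t^2-\frac23\tau^2+\frac32W^2$ up to a divergence. Up to a divergence, the Holst term is a multiple of $Q\cdot\tilde Q$ \cite{ny}, which we write as $\xi\,Q\cdot\tilde Q/(4\kappa)$. Thus
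\[
\kappa\,(\alpha_1,\dots,\alpha_5)=\left(\tfrac12,-\tfrac23,\tfrac32,-\xi,\tfrac{\xi}{2}\right),
\]
and (\ref{abc}) gives $a=-\kappa/(2+2\xi^2)<0$. The Einstein--Cartan--Proca theory is acausal, and neither the Holst term nor the quartic potential cures it. If instead we add $\zeta\tau^2/(2\kappa)$ to the Einstein--Cartan Lagrangian, with $\zeta\neq\frac23$, then
\[
a=\kappa\,\frac{2\zeta-1}{2-3\zeta},\qquad b=c=0 .
\]
For $\eta=0$ this theory, in which all $24$ components of torsion are varied, is causal for weak fields exactly when $\frac12\leq\zeta<\frac23$. Case (ii) occurs as well, on an open set of forms $q$ containing those with $\alpha_2,\alpha_3<0$, $\alpha_4=\alpha_5=0$ and $|\alpha_1|$ large.

Without the potential only case (i) remains, and there the characteristic equation can be found at all amplitudes. The $A_I$ contribute only light cones, so we omit them. For $n^2=-1$, let $\mathbf v$ be the part of $V$ orthogonal to $n$, let $\mathbf d=Hn$, and let $\mathbf h$ be the magnetic vector of $h$, with its sign chosen so that $hV=\mathbf v\times\mathbf h$. Then
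\[
P_n=k|\mathbf h|^2+m^2\phi^2+a|\mathbf v\times\mathbf h+\phi\mathbf d|^2 .
\]
This is positive definite, so there is no time-like characteristic normal at any amplitude. The $\mathbf h$ block has eigenvalues $k$ and, twice, $k+a|\mathbf v|^2$. Taking the Schur complement, the determinant is
\[
k\left(k+a|\mathbf v|^2\right)\left[m^2\left(k+a|\mathbf v|^2\right)+ak|\mathbf d|^2+a^2(\mathbf d\cdot\mathbf v)^2\right].
\]
Here $|\mathbf v|^2=V^2+s^2$ and $\mathbf d\cdot\mathbf v=-n\cdot E$. In the variables $(\phi,\gamma)$ the determinant acquires the factor $(n\cdot u_0)^2$ and is a homogeneous polynomial of degree eight in $n$, so it is fixed by its values on $n^2=-1$. Removing the frame factor, the characteristic equation is
\begin{equation}
n^2\,C(n)\left[m^2C(n)-ak(Hn)^2-a^2(n\cdot E)^2\right]=0,
\label{char}
\end{equation}
where $C(n)=(k+aV^2)n^2-a(n\cdot V)^2$. Each of the three polarizations has its own quadratic cone.

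Finally we require causality and hyperbolicity at all amplitudes. Only the theories in (II) need be examined. Suppose $a>0$, and take $V=vu_0$ with all other fields zero. For $n=\omega u_0+u_3$, the variable $\gamma$ decouples in (\ref{P}) and contributes
\[
(k+cv^2)\,\omega^2|\gamma|^2-(k-av^2)\,|u_3\times\gamma|^2 .
\]
The transverse modes have $\omega^2=(k-av^2)/(k+cv^2)$, which is negative for $av^2>k$. So we need $a=0$, and then $b=c=0$. Suppose next $\eta>0$, and take $V=vu_3$. The coefficient of $\phi^2$ is $(m^2-\eta v^2)\omega^2-(m^2-3\eta v^2)$, whose roots are imaginary for $m^2/3<\eta v^2<m^2$; this is the known breakdown of the quartic theory \cite{breakdown}. In both examples $P_{u_0}$ is positive definite, so these values are attained by solutions. The offending quadratic factors in $n$ are respectively definite and of signature $(2,2)$, so no other choice of time helps.

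We are left with $f_I=0$ and $a=b=c=\eta=0$, with arbitrary $e_I$. Here (\ref{P}) is that of free fields, and the characteristic equation is $n^2=0$. Since $\mathcal H$ need not be convex for large fields, we prove well-posedness separately. With $G=\sum e_IG_I$ and $H=Z+\lambda\tilde Z$, the system (\ref{eqs}) is equivalent to
\begin{equation}
\begin{aligned}
dV&=Z-X\wedge V, & dA_I&=G_I,\\
dZ&=G\wedge V-X\wedge Z, & dG_I&=0,\\
\nabla_\mu H^{\mu\nu}&=m^2V^\nu+X_\mu H^{\mu\nu}, & \nabla_\mu G_I^{\mu\nu}&=M_I^2A_I^\nu+e_IE^\nu,\\
m^2\nabla\!\cdot V&=\langle G,H\rangle+m^2X\cdot V,\quad & M_I^2\nabla\!\cdot A_I&=-e_I\left(\langle H,Z\rangle+m^2V^2\right).
\end{aligned}
\label{semi}
\end{equation}
To see this, denote the differences between the left and right sides, row by row, by $\Theta,\Omega,\Xi,\Upsilon$ in the first column and by $\Theta_I,\Omega_I,\Xi_I,\Upsilon_I$ in the second. Put $\Theta_X=\sum e_I\Theta_I$ and $\Omega_X=\sum e_I\Omega_I$. Differentiation gives the identities
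\begin{equation}
\begin{aligned}
d\Theta&=-\Omega+\Theta_X\wedge V-X\wedge\Theta,\qquad d\Theta_I=-\Omega_I,\qquad d\Omega_I=0,\\
d\Omega&=-\Omega_X\wedge V-G\wedge\Theta+\Theta_X\wedge Z-X\wedge\Omega,\\
\nabla\cdot\Xi&=-\Upsilon+\langle\Theta_X,H\rangle+X\cdot\Xi,\\
\nabla\cdot\Xi_I&=-\Upsilon_I-e_I\left(V\cdot\Xi+\langle H,\Theta\rangle\right).
\end{aligned}
\label{ident}
\end{equation}
The first and third rows of (\ref{semi}) are the Euler--Lagrange equations, and (\ref{ident}) shows that they imply the other two.

As evolution equations we take $\Theta_{0i}=\Omega_{0ij}=\Xi^i=\Upsilon=0$, and the same for each $I$. The right sides of (\ref{semi}) contain no derivatives. The principal part is therefore that of the free system with $e_I=0$, whose $\mathcal H$ is exactly quadratic and positive. So these equations are symmetric hyperbolic at every amplitude, and they couple to gravity as in Section 2. On their solutions, (\ref{ident}) reduces to linear homogeneous ordinary differential equations in $x^0$ for $\Theta_{ij}$, $\Omega_{ijk}$, $\Xi^0$ and their counterparts. Hence the constraints propagate.

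The constraints can also be solved at every amplitude. Given $V_i$, $H^{i0}$, $A_{Ii}$ and $G_I^{i0}$, the spatial part of the first row of (\ref{semi}) determines $Z_{ij}$ and $G_{Iij}$. The spatial part of the second row then holds by (\ref{ident}), and the time part of the third row determines $V^0$ and $A_I^0$. Three canonical pairs remain for each vector.

Moreover $Z=dV+X\wedge V$ does not involve the metric, and neither does $\sqrt{-g}\,\langle Z,\tilde Z\rangle$. The energy tensor of $V$ is thus
\[
T_{\mu\nu}=Z_{\mu\rho}Z_\nu{}^\rho-\tfrac12g_{\mu\nu}\langle Z,Z\rangle+m^2\left(V_\mu V_\nu-\tfrac12g_{\mu\nu}V^2\right),
\]
and each $A_I$ adds a term of the same form. These are algebraically sums of Maxwell and massless-scalar energy tensors, so they obey the dominant energy condition. We have reached our last result.

\begin{quote}
\textbf{(III)} \emph{The theory (\ref{L}) is causal and hyperbolic for all values of the fields if and only if all $f_I$ vanish and $a=b=c=\eta=0$. In that case, for any $\lambda$ and $e_I$ and with no bound on the amplitudes, the Cauchy problem is locally well posed, each massive vector has three degrees of freedom, all fronts are light-like, and the dominant energy condition holds.}
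\end{quote}

For $e_I\neq0$, equations (\ref{semi}) show that the Proca field sources torsion and is acted on by it. The simplest instance has $\mathcal T=0$ and $X=eA$, so that $Q^\rho{}_{\mu\nu}=\delta^\rho_\mu X_\nu-\delta^\rho_\nu X_\mu$. For this connection the Einstein--Cartan term itself supplies the mass $M^2=6e^2/\kappa$. The square of the antisymmetric Ricci tensor, which is proportional to $\langle dX,dX\rangle$, supplies the kinetic term, in the spirit of \cite{bz}.

The geometrical reason for the consistency is that $(dX,Z)$ is the curvature of a connection for the affine group of the line, and the second row of (\ref{semi}) is its Bianchi identity. The cancellation is thus akin to the one that makes minimal coupling to an external electromagnetic field causal \cite{vz}. Massive vector theories based on non-semisimple algebras appear in another context in \cite{anco}, and a torsion trace of gradient type was coupled to the photon in \cite{hrrs}.

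\section*{Conclusion}
We have classified the couplings of the Proca field to torsion through the covariant curl, allowing any non-degenerate quadratic action for algebraic torsion and Proca dynamics for its vector parts.

Regarding the constraints, there is no obstruction: for weak fields all these theories are well posed and have the right number of degrees of freedom. Regarding the propagation, the selection is severe and does not depend on $\lambda$. Completely antisymmetric torsion is acausal at arbitrarily weak fields, and so are the Einstein--Cartan and Holst theories. In the absence of a potential, the only causal contact interaction is $\frac a2(H^{\mu\nu}V_\nu)^2$ with $a\geq0$, whose exact characteristics are given by (\ref{char}). A quartic term with $\eta>0$ enlarges the causal family to one with non-empty interior. Every non-zero contact interaction that is causal for weak fields loses hyperbolicity at large amplitude.

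These results are classical and local in time. They do not cover kinetic terms for the tensor part of torsion, whose difficulties are discussed in \cite{ft}, and they make no claim of global existence.

Within the class (\ref{L}), the Proca theory therefore has exactly one kind of torsional generalization that is consistent at all amplitudes: the coupling to a propagating torsion trace.

\end{document}
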